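\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}_{div}}
\newcommand{\Vd}{\mathcal{V}_{div}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\large\textbf{GLOBAL EXISTENCE OF WEAK SOLUTIONS TO A\\
CONVECTIVE MODEL OF ALLOY SOLIDIFICATION\\ WITHOUT SOLUTE DIFFUSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The freezing of a binary melt is commonly described by the Navier-Stokes
equations with a Darcy drag, coupled through the phase diagram with the balances
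of enthalpy and solute. The available existence results rely on a diffusion term
in the solute balance, although this term is very small and is usually dropped in
the physical theory. We study the system without it. The concentration then obeys
a first order conservation law whose flux is neither differentiable nor genuinely
nonlinear, and depends on a velocity and a temperature which only have finite
energy. We prove that a global weak entropy solution exists in two and three
dimensions. The drag coefficient is assumed to be bounded, and the data take
values in a range where liquidus and solidus are separated. No smallness or
smoothness of the initial data is needed. We also obtain an $L^1$-contraction
principle for the solute equation and a family of inequalities of Clausius-Duhem
type.
\end{abstract}

\section{Introduction}
When a binary melt is cooled, liquid and solid are usually separated by a mushy
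region, that is, a matrix of crystals whose pores are filled with liquid. The
growing crystals reject solute, and the enriched liquid is carried away by
convection. This mechanism is responsible for macrosegregation in castings and
for the formation of chimneys in mushy layers (see \cite{FN,Be,W}). A standard
macroscopic description is the single-domain model of \cite{BI,VBP} (cf. also
\cite{VP}), in which the same equations hold in the three regions and no
interface is tracked.

Suppose that the density and the thermal conductivity are the same in both
phases, and neglect the macroscopic diffusion of solute. In dimensionless form
the model reads
\begin{align}
&H_t+\dv(h_l(\theta)u)=\Delta\theta,\label{sy1}\\
&S_t+\dv(Cu)=0,\label{sy2}\\
&u_t+\dv(u\otimes u)-\dv(2\mu(\chi)Du)+K(\chi)u+\nabla p=b(\theta,C),\label{sy3}\\
&\dv u=0\label{sy4}
\end{align}
in $Q:=(0,T)\times\Omega$, where $\Omega\subset\R^d$, $d=2,3$. Here $\theta$ is
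the temperature, $H$ the enthalpy, $S$ the bulk concentration of solute, $C$ its
concentration in the liquid and $\chi$ the liquid fraction. Moreover, $u$ is the
velocity, $Du$ its symmetric gradient, $p$ the pressure, $\mu$ the viscosity, $K$
the drag exerted by the crystals and $b$ the buoyancy. If $h_l$ and $h_s$ are the
enthalpies of the two phases, then
\begin{equation}
H=\chi h_l(\theta)+(1-\chi)h_s(\theta).\label{enth}
\end{equation}
The system is closed by local equilibrium. Denoting by $c_l(\theta)>c_s(\theta)$
the liquidus and solidus concentrations, the lever rule gives
\begin{equation}
(\chi,C)=
\begin{cases}
(1,\,S)&\text{if }S\geq c_l(\theta)\quad\text{(liquid)},\\[1mm]
\Big(\dfrac{S-c_s(\theta)}{c_l(\theta)-c_s(\theta)},\,c_l(\theta)\Big)
&\text{if }c_s(\theta)\leq S\leq c_l(\theta)\quad\text{(mush)},\\[3mm]
\big(0,\,c_l(c_s^{-1}(S))\big)&\text{if }S\leq c_s(\theta)\quad\text{(solid)}.
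\end{cases}\label{lever}
\end{equation}
Given a part $\Sigma_D$ of $\partial\Omega$, and denoting by $n$ the outward
normal, we prescribe
\begin{align}
&u=0\ \text{ on }\partial\Omega,\qquad\theta=\theta_b\ \text{ on }\Sigma_D,\qquad
\frac{\partial\theta}{\partial n}+\beta(\theta-\theta_b)=0\ \text{ on }
\partial\Omega\setminus\Sigma_D,\label{bc}\\
&u(0)=u_0,\qquad H(0)=H_0,\qquad S(0)=S_0\quad\text{in }\Omega.\label{ic}
\end{align}

Weak formulations of the alloy problem without convection go back to
\cite{CO,Do,LV} (see also \cite{AWS}). For the convective problem, stationary
solutions were constructed by Blanc, Gasser and Rappaz \cite{BGR}, and later in
\cite{DOR,DO}. Reproductive solutions of an evolutionary version are studied in
\cite{CDOR}, and a phase-field variant is analyzed in \cite{PB}. In these papers
on convection the solute equation contains a diffusion term, which provides the
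compactness of the concentration. However, solute diffuses more slowly than heat
by two to four orders of magnitude, and its diffusion is neglected both in the
classical theory of macrosegregation \cite{FN} and in that of ideal mushy layers
\cite{W}. To our knowledge, the existence of solutions to
\eqref{sy1}-\eqref{ic} has remained open, even for $d=2$.

The obstacle is the strong compactness of $S$, which is needed to identify $\chi$
and $C$. The flux in \eqref{sy2} always points in the direction of $u$ and is
affine in $S$ on whole intervals, so that the compactness results based on
genuine nonlinearity (see \cite{P}) are not available. One has to propagate
compactness from the initial datum instead, and this raises two difficulties.
First, the entropy inequalities for \eqref{sy2} contain the product of
$\nabla\theta$ with a nonlinear function of $S$, and both factors converge only
weakly along approximate solutions. Second, the known uniqueness theorems for
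rough fluxes do not apply. In \cite{CDDG} the flux is bounded and of class $C^1$
in the unknown, and its space-time gradient is Lipschitz continuous in the
unknown. The recent paper \cite{CD} weakens the spatial regularity, but it deals
with $BV$ solutions and with time independent fluxes of class $C^1$ in the
unknown. Our flux has corners at the liquidus and at the solidus. These corners
move with $\theta$, and the spatial gradient of the flux jumps across them.

Here we show that \eqref{sy1}-\eqref{ic} has a global weak solution which
satisfies all the entropy inequalities for \eqref{sy2}. The first difficulty is
overcome by means of the heat equation. The oscillating part of $\nabla\theta$ is
essentially the time derivative of a uniformly small field, while inside the mush
$S$ cannot oscillate in time. It follows that the two kinds of oscillations are
uncorrelated. For the second difficulty, we prove an $L^1$-contraction principle
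for measure-valued solutions, by showing that the errors which the corners
produce in Kruzhkov's doubling of variables add up to an exact divergence. The
limits of our result, in particular the boundedness of $K$, are discussed in
Remark \ref{scope}.

\section{Notation and functional setup}
Throughout the paper $\Omega$ is a bounded Lipschitz domain. We write $\Hd$ and
$\Vd$ for the closures of $\{v\in C_c^\infty(\Omega)^d:\dv v=0\}$ in
$L^2(\Omega)^d$ and in $H^1_0(\Omega)^d$. The symbols $\|\cdot\|$ and
$(\cdot,\cdot)$ refer to $L^2(\Omega)$. We set $r^\pm:=\max(\pm r,0)$ and
$\sgn0:=0$, and $\med(r_1,r_2,r_3)$ is the median of three real numbers. The
letter $N$ denotes positive constants which do not depend on the approximation
parameters.

We often use the chain rule for Lipschitz functions of one Sobolev function, and
the fact that the gradients of two Sobolev functions agree almost everywhere on
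the set where the functions agree. We also need the following formula, which is
obtained by mollifying in time. If the components of $U$ belong to
$L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, if $\eta$ has a Lipschitz
continuous gradient and if $\varphi$ is Lipschitz continuous on $\overline Q$,
then $\int_\Omega\eta(U)\varphi$ is absolutely continuous on $[0,T]$ and
\begin{equation}
\frac{d}{dt}\int_\Omega\eta(U)\varphi
=\langle U_t,\varphi\,(\nabla\eta)(U)\rangle+\int_\Omega\eta(U)\varphi_t.
\label{chain}
\end{equation}

Compactness in time will come from \cite[Corollary 4]{Si}. Let
$X\subset B\subset Y$ be Banach spaces, the first embedding being compact. A
bounded set in $L^2(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Y)$ is
relatively compact in $L^2(0,T;B)$. A bounded set in $L^\infty(0,T;X)$ whose time
derivatives are bounded in $L^2(0,T;Y)$ is relatively compact in $C([0,T];B)$.

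By a Young measure we mean a weakly measurable family
$\nu=(\nu_{t,x})_{(t,x)\in Q}$ of probability measures supported in a fixed
compact set, and we write $\langle\nu,\zeta\rangle:=\int\zeta(\sigma)\,d\nu(\sigma)$.
Every bounded sequence in $L^\infty(Q)^m$ has a subsequence $U_n$ which generates
a Young measure $\nu$, in the sense that
$\zeta(U_n)\rightharpoonup\langle\nu,\zeta\rangle$ weakly$^*$ for all continuous
$\zeta$. If almost every $\nu_{t,x}$ is a Dirac mass, then $U_n$ converges
strongly in $L^r(Q)^m$ for all $r<\infty$ (see \cite{Ba}). Finally, if $\nu$ and
$\tilde\nu$ are Young measures, extended by a fixed Dirac mass outside $Q$, and
$\Psi$ is continuous, then
\begin{equation}
\int_Q\big|\langle\nu_X\otimes\tilde\nu_{X-Z},\Psi\rangle
-\langle\nu_X\otimes\tilde\nu_X,\Psi\rangle\big|\,dX\to0
\qquad\text{as }Z\to0\text{ in }\R^{1+d}.\label{transl}
\end{equation}
For $\Psi=\zeta_1\otimes\zeta_2$ this is the continuity of translations in $L^1$,
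and the general case follows from the Stone-Weierstrass theorem.

\section{Main results}
We refer to \eqref{sy1}-\eqref{ic} as Problem \textbf{P}. In this section we list
our hypotheses, say what a weak solution is, and state the results.

We fix a compact interval of temperatures $I=[\theta_*,\theta^*]$ and assume the
following.
\begin{description}
\item[(H1)] $c_l,c_s\in C^1(I)$, with $c_l'<0$, $c_s'<0$ and $c_l>c_s$ on $I$.
\item[(H2)] $h_l,h_s\in C^1(I)$, with $h_l'>0$, $h_s'>0$ and $h_l>h_s$ on $I$.
\item[(H3)] $\mu,K\in C([0,1])$, with $\mu>0$ and $K\geq0$, and
$b\in C(\R^2;\R^d)$.
\item[(H4)] $\Sigma_D\subset\partial\Omega$ is measurable (possibly empty),
$0\leq\beta\in L^\infty(\partial\Omega)$, and $\theta_b:\overline Q\to I$ is
Lipschitz continuous.
\item[(H5)] $u_0\in\Hd$. The functions $\theta_0:\Omega\to I$ and
$S_0:\Omega\to J:=[c_s(\theta^*),c_l(\theta_*)]$ are measurable, and $H_0$ is the
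corresponding enthalpy \eqref{enth}.
\end{description}

\begin{oss}
The usual linear diagram $c_l(\theta)=(\theta_M-\theta)/m$, $c_s=kc_l$, with
$m>0$ and $0<k<1$, satisfies (H1) on every compact interval below the melting
temperature $\theta_M$ of the pure solvent. The liquid, mushy and solid states
can all occur. Assumption (H3) covers the Carman-Kozeny law in the form
$K(\chi)=K_0(1-\chi)^2/(\chi^3+k_0)$, $k_0>0$, which is used in the
enthalpy-porosity method \cite{VP}.
\end{oss}

We extend $h_l,h_s$ continuously to $\R$ with slope $1$ outside $I$, and $c_l,c_s$
with slope $-1$. The four functions are then bi-Lipschitz, and
$$L:=h_l-h_s,\qquad\gamma:=c_l-c_s$$
lie between two positive constants. The maps $\Gamma:=c_l\circ c_s^{-1}$ and
$s:=\Gamma^{-1}$ are increasing and bi-Lipschitz, and $s(r)<r<\Gamma(r)$. With
every pair $(S,\theta)\in\R^2$ we associate
\begin{equation}
\begin{gathered}
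\chi=\med\Big(0,\frac{S-c_s(\theta)}{\gamma(\theta)},1\Big),\qquad
H=h(S,\theta):=h_s(\theta)+L(\theta)\chi,\\
w=\med\big(c_s^{-1}(S),\theta,c_l^{-1}(S)\big),\qquad C=c_l(w),\qquad
a=c_l(\theta).
\end{gathered}\label{state}
\end{equation}
This agrees with \eqref{enth} and \eqref{lever}. The variable $w$ is the freezing
temperature of a liquid of concentration $C$ (cf. \cite{CO}). An inspection of
the three cases in \eqref{lever} shows that
\begin{equation}
S=\chi c_l(w)+(1-\chi)c_s(w),\qquad\chi\in\{0,1\}\ \text{ whenever }\theta\neq w.
\label{compl}
\end{equation}
If $\theta\in I$, then $S\in J$ if and only if $w\in I$, and in this case the
extensions play no role. Moreover, $C=c(S,a)$, where
\begin{equation}
c(\sigma,a):=\med(\sigma,a,\Gamma(\sigma))
=\sigma+(a-\sigma)^+-(a-\Gamma(\sigma))^+.\label{flux}
\end{equation}
The function $c(\cdot,a)$ is nondecreasing and equals $a$ on the mushy interval
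$[s(a),a]$. For $\zeta\in C^2(\R)$ we set
\begin{equation}
q_\zeta(\sigma,a):=\int_a^\sigma\zeta'(r)\,\partial_rc(r,a)\,dr,\qquad
M(\sigma,a):=\med(s(a),\sigma,a).\label{qM}
\end{equation}

\begin{defn}\label{defent}
Let $u\in L^2(0,T;\Vd)$, $a\in L^2(0,T;H^1(\Omega))\cap L^\infty(Q)$ and
$S_0\in L^\infty(\Omega)$. A Young measure $\nu$ on $\R$ is a measure-valued
entropy solution with data $[u,a,S_0]$ if
\begin{equation}
\int_Q\Big\langle\nu,\ \zeta(\sigma)\varphi_t+q_\zeta(\sigma,a)\,u\cdot\nabla\varphi
-\zeta'(M(\sigma,a))\,(u\cdot\nabla a)\,\varphi\Big\rangle
+\int_\Omega\zeta(S_0)\varphi(0)\geq0\label{ent}
\end{equation}
for all convex $\zeta\in C^2(\R)$ and all $0\leq\varphi\in C^1(\overline Q)$ with
$\varphi(T)=0$. A function $S\in L^\infty(Q)$ is an entropy solution if this holds
for $\nu=\delta_S$.
\end{defn}

\begin{defn}\label{defweak}
A triple $[u,\theta,S]$ is a weak solution to Problem \textbf{P} on $[0,T]$ if,
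with the notation \eqref{state}, the following conditions are met.
\begin{itemize}
\item We have $u\in L^\infty(0,T;\Hd)\cap L^2(0,T;\Vd)$ and
$\theta\in L^2(0,T;H^1(\Omega))$. Moreover, $(S,\theta)\in J\times I$ a.e. in $Q$
and $\theta=\theta_b$ a.e. on $(0,T)\times\Sigma_D$.
\item For all $\varphi\in H^1(Q)$ which vanish at $t=T$ and on
$(0,T)\times\Sigma_D$,
\begin{equation}
\int_Q\Big(H\varphi_t+(h_l(\theta)u-\nabla\theta)\cdot\nabla\varphi\Big)
+\int_\Omega H_0\varphi(0)
=\int_0^T\!\!\int_{\partial\Omega}\beta(\theta-\theta_b)\varphi.\label{wf1}
\end{equation}
\item For all $v\in C^1([0,T];\Vd)$ with $v(T)=0$,
\begin{equation}
\begin{split}
&\int_Q\Big(-u\cdot v_t-(u\otimes u):\nabla v+2\mu(\chi)Du:Dv+K(\chi)u\cdot v\Big)\\
&\qquad=\int_Qb(\theta,C)\cdot v+\int_\Omega u_0\cdot v(0).
\end{split}\label{wf2}
\end{equation}
\item $S$ is an entropy solution with data $[u,c_l(\theta),S_0]$.
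\end{itemize}
\end{defn}

\begin{oss}
For $\zeta(\sigma)=\pm\sigma$ we have $q_\zeta=\pm(c-a)$. Hence \eqref{ent} gives
$$\int_Q(S\varphi_t+Cu\cdot\nabla\varphi)+\int_\Omega S_0\varphi(0)=0,$$
which is the weak form of \eqref{sy2}. In particular the total amount of solute
does not change in time.
\end{oss}

\begin{thm}\label{thm1}
Assume (H1)-(H5), and let $T>0$ be arbitrary. Then Problem \textbf{P} has a weak
solution $[u,\theta,S]$ on $[0,T]$ which, for almost every $t\in(0,T)$, satisfies
\begin{equation}
\frac12\|u(t)\|^2+\int_0^t\!\!\int_\Omega\big(2\mu(\chi)|Du|^2+K(\chi)|u|^2\big)
\leq\frac12\|u_0\|^2+\int_0^t\!\!\int_\Omega b(\theta,C)\cdot u.\label{ei}
\end{equation}
\end{thm}

The proof uses the next result, which concerns the solute equation alone. It asks
for no time regularity of $u$ and $a$, and for no regularity of the solutions.

\begin{thm}\label{thm2}
Assume (H1). Let $\nu$ and $\tilde\nu$ be measure-valued entropy solutions with
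data $[u,a,S_0]$ and $[u,a,\tilde S_0]$. Then, for almost every $t\in(0,T)$,
\begin{equation}
\int_\Omega\big\langle\nu_{t,x}\otimes\tilde\nu_{t,x},|\sigma-\tilde\sigma|\big\rangle\,dx
\leq\int_\Omega|S_0-\tilde S_0|.\label{contr}
\end{equation}
In particular, every measure-valued entropy solution has the form $\delta_S$, and
$S$ is uniquely determined by its data.
\end{thm}

The coupled system has its own entropies. Let $f:\R\to\R$ be nondecreasing and
Lipschitz continuous, with $f(r_0)=0$ for some $r_0$. For $j\in\{l,s\}$ define
\begin{equation}
\begin{gathered}
g(r):=\int_{r_0}^r\frac{Lf'}{\gamma},\qquad F_j(r):=\int_{r_0}^rfh_j',\qquad
G_j(r):=-\int_{r_0}^rgc_j',\\
\eta:=\chi\big(F_l(\theta)+G_l(w)\big)+(1-\chi)\big(F_s(\theta)+G_s(w)\big).
\end{gathered}\label{eta}
\end{equation}

\begin{cor}\label{cor}
The solution of Theorem \ref{thm1} can be chosen so that, for every such $f$ of
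class $C^1$,
\begin{equation}
\eta_t+\dv\Big(\big(F_l(\theta)+G_l(w)\big)u-f(\theta)\nabla\theta\Big)
+f'(\theta)|\nabla\theta|^2\leq0\qquad\text{in }\mathcal D'(Q).\label{CD}
\end{equation}
\end{cor}

\begin{oss}\label{scope}
Several cases are outside the scope of Theorem \ref{thm1}. It does not cover the
singular drag $k_0=0$, for which stationary solutions with solute diffusion are
known \cite{BGR}. Assumption (H1) excludes isothermal freezing, at a eutectic
point or at the melting point of a pure component, as well as the limit case
$k=0$. The proof also needs the conductivity to be independent of the phase.
Finally, we make no claim of uniqueness for the coupled problem.
\end{oss}

\section{Proof of Theorem \ref{thm1}}
We add an artificial viscosity $\eps$ to \eqref{sy1} and \eqref{sy2}, derive
estimates which are uniform in $\eps$, and let $\eps\to0$. Theorem \ref{thm2},
whose proof is independent of this section, is used in the last step.

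We begin with the structure of the constitutive relations. The use of a convex
potential for the pair $(H,S)$ goes back to \cite{Do,LV}.

\begin{lem}\label{lem1}
The quantities $\theta,w,\chi$ are Lipschitz continuous functions of
$(H,S)\in\R^2$, and $\theta$ is nondecreasing in $H$. As a function of $(H,S)$,
the entropy \eqref{eta} is nonnegative and has the Lipschitz continuous gradient
\begin{equation}
\partial_H\eta=f(\theta),\qquad\partial_S\eta=-g(w).\label{grad}
\end{equation}
If $H,S\in H^1(\Omega)$, then almost everywhere
\begin{gather}
\nabla f(\theta)\cdot\nabla H-\nabla g(w)\cdot\nabla S\geq0,\label{pos}\\
\nabla\theta\cdot\nabla H\geq-N|\nabla S||\nabla H|,\qquad
|\nabla H|\leq N(|\nabla\theta|+|\nabla S|).\label{diffq}
\end{gather}
\end{lem}

\begin{proof}
In the mush we have $\partial_S\chi=1/\gamma$ and
$\partial_\theta\chi=-(\chi c_l'+(1-\chi)c_s')/\gamma$, while $\chi$ is constant
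in each of the other two regions. Hence $\chi$ and $h$ are Lipschitz continuous
in $(S,\theta)$, and for some $m_0>0$
\begin{equation}
\partial_\theta h=\chi h_l'+(1-\chi)h_s'+L\,\partial_\theta\chi\geq m_0.
\label{mono}
\end{equation}
The first assertion follows. The inequalities \eqref{diffq} hold for difference
quotients, and therefore for gradients.

Since $f(r)$ and $g(r)$ have the sign of $r-r_0$, the functions $F_j$, $G_j$ and
$\eta$ are nonnegative. Let $\partial$ be any first order derivative, either in
the $(H,S)$-plane or in $\Omega$. By \eqref{enth} and \eqref{compl},
\begin{equation}
\partial H=\alpha_1\partial\theta+L(\theta)\partial\chi,\qquad
\partial S=-\alpha_2\partial w+\gamma(w)\partial\chi,\label{dHS}
\end{equation}
where $\alpha_1:=\chi h_l'(\theta)+(1-\chi)h_s'(\theta)$ and
$\alpha_2:=-\chi c_l'(w)-(1-\chi)c_s'(w)$ are positive. Differentiating
\eqref{eta}, we find almost everywhere
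\begin{align*}
&\partial\eta-f(\theta)\partial H+g(w)\partial S\\
&\qquad=\Big((F_l-F_s-fL)(\theta)+(G_l-G_s+g\gamma)(w)\Big)\partial\chi
=\big(\Lambda(w)-\Lambda(\theta)\big)\partial\chi,
\end{align*}
where $\Lambda(r):=\int_{r_0}^rLf'=\int_{r_0}^r\gamma g'$. By \eqref{compl},
$\partial\chi=0$ a.e. on $\{\theta\neq w\}$. So the right hand side vanishes, and
\eqref{grad} is proved. By \eqref{dHS}, the left hand side of \eqref{pos} equals
$$\alpha_1f'(\theta)|\nabla\theta|^2+\alpha_2g'(w)|\nabla w|^2
+\nabla\chi\cdot\nabla\big(\Lambda(\theta)-\Lambda(w)\big).$$
In the last term, the first factor vanishes a.e. on $\{\theta\neq w\}$ and the
second one a.e. on $\{\theta=w\}$. This gives \eqref{pos}.
\end{proof}

\noindent\textit{The approximating problem.}
Let $\eps\in(0,1)$ and $\beta_\eps:=\beta+\eps^{-1}\mathbf 1_{\Sigma_D}$, and
denote by $\hat r$ the projection of $r\in\R$ onto $I$. We look for
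$u\in L^\infty(0,T;\Hd)\cap L^2(0,T;\Vd)$ and
$H,S\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, with $H(0)=H_0$ and
$S(0)=S_0$, such that
\begin{align}
&\langle H_t,\psi\rangle+\big(\nabla\theta+\eps\nabla H-h_l(\hat\theta)u,\nabla\psi\big)
+\int_{\partial\Omega}\beta_\eps(\theta-\theta_b)\psi=0,\label{ap1}\\
&\langle S_t,\psi\rangle+\big(\eps\nabla S-c_l(\hat w)u,\nabla\psi\big)=0
\label{ap2}
\end{align}
for all $\psi\in H^1(\Omega)$ and almost all $t$. We also require \eqref{wf2} and
\eqref{ei}, with $b(\hat\theta,c_l(\hat w))$ in place of $b(\theta,C)$. Here
$\theta,w,\chi$ are the functions of $(H,S)$ given by Lemma \ref{lem1}.

A solution is obtained by the Faedo-Galerkin method, using the eigenfunctions of
the Stokes operator for $u$ and those of the Neumann Laplacian for $H$ and $S$.
The resulting ordinary differential system has a continuous right hand side, and
hence a local solution $[u_n,H_n,S_n]$. The force and the coefficients $\mu$, $K$
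are bounded, and $\min\mu>0$. So Korn's inequality and the usual estimates for
the Navier-Stokes equations (see \cite{T}) give
\begin{equation}
\|u_n\|_{L^\infty(0,T;\Hd)\cap L^2(0,T;\Vd)}+\|u_n\|_{L^{10/3}(Q)}
+\|\partial_tu_n\|_{L^{4/3}(0,T;\Vd')}\leq N.\label{eu}
\end{equation}
We test \eqref{ap2} by $S_n$ and \eqref{ap1} by $H_n$. Using \eqref{diffq}, we get
\begin{align*}
\frac12\frac{d}{dt}\|S_n\|^2+\eps\|\nabla S_n\|^2&\leq N\|\nabla S_n\|,\\
\frac12\frac{d}{dt}\|H_n\|^2+\eps\|\nabla H_n\|^2
&\leq N(1+\|\nabla S_n\|)\|\nabla H_n\|
+\frac N\eps\int_{\partial\Omega}(1+H_n^2+S_n^2).
\end{align*}
By the trace inequality
$\|\psi\|_{L^2(\partial\Omega)}^2\leq N\|\psi\|\|\psi\|_{H^1(\Omega)}$ and
Gronwall's lemma, first $S_n$ and then $H_n$ are bounded in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ for fixed $\eps$. The
Galerkin solutions are thus global. Since the Galerkin projections are orthogonal
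in $H^1(\Omega)$, the time derivatives of $H_n$ and $S_n$ are bounded in
$L^2(0,T;H^1(\Omega)')$. Along a subsequence, $u_n,H_n,S_n$, and hence
$\theta_n,w_n,\chi_n$, converge strongly in $L^2(Q)$ and weakly in
$L^2(0,T;H^1(\Omega))$. This allows us to pass to the limit in every term, and
\eqref{ei} follows by lower semicontinuity. The limit still satisfies \eqref{eu}.

\medskip
\noindent\textit{Uniform estimates.}
We take $\psi=f(\theta)$ in \eqref{ap1} and $\psi=-g(w)$ in \eqref{ap2}. Each
convective term is the integral of $u$ against a gradient, so it vanishes. By
\eqref{chain}, \eqref{grad} and \eqref{pos},
\begin{equation}
\frac{d}{dt}\int_\Omega\eta+\int_\Omega f'(\theta)|\nabla\theta|^2
+\int_{\partial\Omega}\beta_\eps(\theta-\theta_b)f(\theta)\leq0.\label{etaineq}
\end{equation}
Choose $f(r)=(r-\theta^*)^+$ and $r_0=\theta^*$. The boundary term is then
nonnegative, and $\eta=0$ exactly when $\theta\leq\theta^*$ and $w\leq\theta^*$.
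By (H5) this holds at $t=0$, and so it holds for all times. The choice
$f(r)=-(r-\theta_*)^-$, $r_0=\theta_*$ gives the corresponding lower bounds.
Therefore
\begin{equation}
\theta\in I,\qquad w\in I,\qquad S\in J\qquad\text{a.e. in }Q,\label{max}
\end{equation}
and the truncations can be removed.

Next we derive the entropy balance for $S$. Let $\zeta\in C^2(\R)$ and let $Z$ be
a primitive of $\zeta'\circ s$. From \eqref{flux} and \eqref{qM},
\begin{equation}
q_\zeta(\sigma,a)=\zeta(\max(\sigma,a))-\zeta(a)+Z(\min(\Gamma(\sigma),a))-Z(a).
\label{qexp}
\end{equation}
In particular $q_\zeta$ is locally Lipschitz continuous. On the sets
$\{S\geq a\}$, $\{s(a)\leq S\leq a\}$ and $\{S\leq s(a)\}$, the gradient of
$q_\zeta(S,a)$ equals respectively
$$\zeta'(S)\nabla C-\zeta'(a)\nabla a,\qquad0,\qquad
\zeta'(S)\nabla C-\zeta'(s(a))\nabla a.$$
Since $\nabla C=\nabla a$ a.e. on the second set, in all cases we have
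$$\zeta'(S)\nabla C=\nabla\big(q_\zeta(S,a)\big)+\zeta'(M(S,a))\nabla a.$$
We now take $\psi=\zeta'(S)\varphi$ in \eqref{ap2}, with
$\varphi\in C^1(\overline Q)$, and integrate the convective term by parts. This
yields
\begin{equation}
\begin{split}
\Big[\int_\Omega\zeta(S)\varphi\Big]_{t=0}^{t=T}
={}&\int_Q\Big(\zeta(S)\varphi_t+q_\zeta(S,a)\,u\cdot\nabla\varphi
-\zeta'(M(S,a))(u\cdot\nabla a)\varphi\Big)\\
&-\eps\int_Q\Big(\zeta'(S)\nabla S\cdot\nabla\varphi
+\zeta''(S)|\nabla S|^2\varphi\Big).
\end{split}\label{zeta}
\end{equation}
With $\zeta(\sigma)=\sigma^2$ and $\varphi=1$, and then by \eqref{diffq}, we obtain
\begin{equation}
\eps\|\nabla S\|_{L^2(Q)}^2\leq N\big(1+\|\nabla\theta\|_{L^2(Q)}\big),\qquad
\eps\|\nabla H\|_{L^2(Q)}\leq N\sqrt\eps\big(1+\|\nabla\theta\|_{L^2(Q)}\big).
\label{e0}
\end{equation}
Finally, we write \eqref{etaineq} for $f(r)=r-\theta_*$, subtract \eqref{ap1} with
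$\psi=\theta_b-\theta_*$, and integrate in time. In view of \eqref{eu},
\eqref{max} and (H4),
$$\|\nabla\theta\|_{L^2(Q)}^2
+\int_0^T\!\!\int_{\partial\Omega}\beta_\eps(\theta-\theta_b)^2
\leq N\big(1+\|\nabla\theta\|_{L^2(Q)}+\eps\|\nabla H\|_{L^2(Q)}\big).$$
From now on the approximate solutions carry the index $\eps$. The last inequality
and \eqref{e0} give
\begin{equation}
\int_Q\big(|\nabla\theta_\eps|^2+\eps|\nabla S_\eps|^2+\eps|\nabla H_\eps|^2\big)
+\frac1\eps\int_0^T\!\!\int_{\Sigma_D}(\theta_\eps-\theta_b)^2\leq N.\label{e1}
\end{equation}

\medskip
\noindent\textit{Compactness of velocity and temperature.}
By \eqref{ap1}, $\partial_tH_\eps$ is bounded in $L^2(0,T;H^{-1}(\Omega))$. So
there is a sequence $\eps\to0$ along which
\begin{align}
&u_\eps\to u\quad\text{strongly in }L^2(Q)^d\text{ and weakly in }L^2(0,T;\Vd),
\label{c1}\\
&\theta_\eps\rightharpoonup\theta\quad\text{weakly in }L^2(0,T;H^1(\Omega)),
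\label{c2}\\
&H_\eps\to\overline H\quad\text{strongly in }C([0,T];H^{-1}(\Omega)),\label{c3}
\end{align}
and $(S_\eps,\theta_\eps)$ generates a Young measure on $J\times I$. We call its
marginals $\nu$ and $\pi$. By \eqref{zeta} and \eqref{e1}, for $\zeta\in C^2(\R)$
the derivatives $\partial_t\zeta(S_\eps)$ are bounded in
$L^1(0,T;H^{-3}(\Omega))$. Hence
$$\zeta(S_\eps)\to\langle\nu,\zeta\rangle\quad\text{strongly in }
L^2(0,T;H^{-1}(\Omega)).$$
On the other hand, for $y\in C^1(I)$ and $\psi\in C_c^\infty(Q)$, the functions
$\psi y(\theta_\eps)$ converge weakly to $\psi\langle\pi,y\rangle$ in
$L^2(0,T;H^1_0(\Omega))$. It follows that
$\zeta(S_\eps)y(\theta_\eps)\rightharpoonup\langle\nu,\zeta\rangle\langle\pi,y\rangle$,
which means that the joint Young measure is $\nu\otimes\pi$. In the same way
\eqref{c2} and \eqref{c3} give
$H_\eps\theta_\eps\rightharpoonup\overline H\theta$. As in \cite{AL}, we now use
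monotonicity. Since $H_\eps=h(S_\eps,\theta_\eps)$, these two facts imply that,
a.e. in $Q$,
$$\iiint\big(h(\sigma,r_1)-h(\sigma,r_2)\big)(r_1-r_2)\,
d\pi(r_1)\,d\pi(r_2)\,d\nu(\sigma)=0.$$
By \eqref{mono}, $\pi$ is a Dirac mass. Setting $a:=c_l(\theta)$, we conclude that
\begin{equation}
\theta_\eps\to\theta,\quad a_\eps\to a\qquad\text{strongly in }L^r(Q)
\text{ for all }r<\infty.\label{c4}
\end{equation}
In particular $\overline H_t+\dv(h_l(\theta)u)=\Delta\theta$ in $\mathcal D'(Q)$.

\medskip
\noindent\textit{The product of weakly convergent terms.}
The only term of \eqref{zeta} whose limit is still unknown is the one containing
$\nabla a_\eps$. We identify it by testing with the gradient of a potential of
the enthalpy. Test functions of this kind are familiar from the theory of
compressible flows \cite{L}.

\begin{lem}\label{lem2}
For every $y\in C(\R)$ we have
$$y(M(S_\eps,a_\eps))\nabla a_\eps\rightharpoonup
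\langle\nu,y(M(\cdot,a))\rangle\nabla a\qquad\text{weakly in }L^2(Q)^d.$$
\end{lem}

\begin{proof}
Set $\xi_\eps:=\nabla(\theta_\eps-\theta)$. Fix an open set $\Omega'\Subset\Omega$
and $\omega\in C_c^\infty(\Omega)$ with $\omega=1$ on $\Omega'$, and let
$Q':=(0,T)\times\Omega'$. On $[0,T]\times\R^d$ we define
$$R_\eps:=\nabla(1-\Delta)^{-1}\big(\omega(H_\eps-\overline H)\big).$$
The functions $H_\eps-\overline H$ are uniformly bounded. By Plancherel's theorem,
$\nabla R_\eps$ is bounded in $L^\infty(0,T;L^2(\R^d))$. The kernel of
$\nabla(1-\Delta)^{-1}$ belongs to $L^1(\R^d)$. Approximating it in $L^1$ by test
functions and using \eqref{c3}, we see that $R_\eps\to0$ uniformly.

Put $v_\eps:=\theta_\eps-\theta+\eps H_\eps$ and
$U_\eps:=h_l(\theta_\eps)u_\eps-h_l(\theta)u$. Both tend to zero strongly in
$L^2(Q)$, and $\partial_t(H_\eps-\overline H)=\Delta v_\eps-\dv U_\eps$. Therefore
\begin{align*}
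\partial_t\big(\omega(H_\eps-\overline H)\big)+(1-\Delta)(\omega v_\eps)
={}&(\omega+\Delta\omega)v_\eps+U_\eps\cdot\nabla\omega\\
&-\dv(2v_\eps\nabla\omega+\omega U_\eps),
\end{align*}
and the right hand side tends to zero in $L^2(0,T;H^{-1}(\R^d))$. We apply
$\nabla(1-\Delta)^{-1}$ and recall that $\eps\nabla H_\eps\to0$ in $L^2(Q)$. This
gives
\begin{equation}
\partial_tR_\eps+\xi_\eps\to0\qquad\text{strongly in }L^2(Q')^d.\label{Rt}
\end{equation}

Let $\zeta\in C^2(\R)$ and $\psi\in C_c^\infty(Q')$. The components of
$\psi R_\eps$ belong to $H^1(Q)\cap L^\infty(Q)$ and have compact support, so by
mollification they are admissible in \eqref{zeta}. Every term in which $R_\eps$
is not differentiated tends to zero, because $R_\eps\to0$ uniformly and its
coefficient is bounded in $L^1(Q)$. The term containing
$\eps\nabla S_\eps\cdot\nabla R_\eps$ is $O(\sqrt\eps)$. By \eqref{Rt} we are left
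with
\begin{equation}
\zeta(S_\eps)\xi_\eps-q_\zeta(S_\eps,a_\eps)(u_\eps\cdot\nabla)R_\eps
\rightharpoonup0\label{key}
\end{equation}
in $\mathcal D'(Q')$. This sequence is bounded in $L^{5/4}(Q')$ by \eqref{eu}, so
\eqref{key} holds weakly in $L^{5/4}(Q')$.

Suppose now that $\zeta'$ is supported in $[\sigma_1,\sigma_2]$, and let
$$E:=\{(t,x)\in Q:\ s(a)\leq\sigma_1,\ \sigma_2\leq a\}.$$
On $E$ we have $q_\zeta(\cdot,a)\equiv0$, since $c(\cdot,a)$ is constant on the
support of $\zeta'$. Hence $|q_\zeta(S_\eps,a_\eps)|\leq N|a_\eps-a|$ on $E$, and
$q_\zeta(S_\eps,a_\eps)u_\eps\to0$ strongly in $L^2(E)$. We multiply \eqref{key}
by $\mathbf 1_E$. Since $\Omega'$ is arbitrary, we obtain
\begin{equation}
\mathbf 1_E\,\zeta(S_\eps)\xi_\eps\rightharpoonup0\qquad\text{weakly in }L^2(Q)^d.
\label{key2}
\end{equation}

Let $\delta>0$ be so small that $s(\alpha+2\delta)<\alpha-2\delta$ for all
$\alpha\in c_l(I)$. We split $Q$ into finitely many measurable sets $E_k$ on which
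$|a-\alpha_k|\leq\delta$, with $\alpha_k\in c_l(I)$. By mollifying
$\sigma\mapsto y(\med(s(\alpha_k+2\delta),\sigma,\alpha_k-2\delta))$ we find
$\zeta_k\in C^2(\R)$, with $\zeta_k'$ supported in
$[s(\alpha_k+\delta),\alpha_k-\delta]$, such that
$$\sup_{\sigma\in\R}|\zeta_k(\sigma)-y(M(\sigma,a))|\leq e(\delta)
\qquad\text{on }E_k,$$
where $e(\delta)\to0$ as $\delta\to0$. The set $E$ associated with $\zeta_k$
contains $E_k$. We apply \eqref{key2} for each $k$ and then let $\delta\to0$.
Since $\xi_\eps$ is bounded in $L^2(Q)$, we get
$y(M(S_\eps,a))\xi_\eps\rightharpoonup0$, that is,
$$y(M(S_\eps,a))\nabla\theta_\eps\rightharpoonup
\langle\nu,y(M(\cdot,a))\rangle\nabla\theta\qquad\text{weakly in }L^2(Q)^d.$$
To conclude, observe that $\nabla a_\eps=c_l'(\theta_\eps)\nabla\theta_\eps$ and
that, by \eqref{c4}, the bounded sequence
$y(M(S_\eps,a_\eps))c_l'(\theta_\eps)-y(M(S_\eps,a))c_l'(\theta)$ tends to zero in
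measure.
\end{proof}

\noindent\textit{Passage to the limit.}
In \eqref{zeta} we take $\zeta$ convex and $\varphi\geq0$ with $\varphi(T)=0$. The
term containing $\zeta''$ has a sign, and the other viscous term is
$O(\sqrt\eps)$. By \eqref{c1}, \eqref{c4} and Lemma \ref{lem2} with $y=\zeta'$, we
obtain \eqref{ent} in the limit. Thus $\nu$ is a measure-valued entropy solution
with data $[u,a,S_0]$. Theorem \ref{thm2} shows that $\nu=\delta_S$ for an entropy
solution $S$, so that
\begin{equation}
S_\eps\to S\qquad\text{strongly in }L^r(Q)\text{ for all }r<\infty.\label{c5}
\end{equation}
By \eqref{c4} and \eqref{c5}, the bounded sequences
$H_\eps,\chi_\eps,w_\eps,C_\eps$ converge in the same sense to the functions which
\eqref{state} associates with $(S,\theta)$. Together with \eqref{eu}, \eqref{c1}
and \eqref{c2}, this gives \eqref{wf1} and \eqref{wf2}. Notice that the penalty
term does not appear in \eqref{wf1}, since the test functions vanish on
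$\Sigma_D$. The condition $\theta=\theta_b$ on $\Sigma_D$ follows from \eqref{e1}
and the weak continuity of the trace, and $(S,\theta)\in J\times I$ follows from
\eqref{max}. Finally, $\sqrt{\mu(\chi_\eps)}Du_\eps$ converges weakly to
$\sqrt{\mu(\chi)}Du$ in $L^2(Q)$, and \eqref{ei} follows by lower semicontinuity.
This proves Theorem \ref{thm1}.

\begin{oss}
The heat equation cannot be dispensed with in Lemma \ref{lem2}. Disregarding the
boundary conditions, take $u=(1,0,\dots,0)$ and $a_n=\alpha+n^{-1}\sin(nx_1)$, and
let $S_0\in(s(\alpha),\alpha)$ be a constant. For small $t$ and large $n$, the
function $S_n=S_0-t\cos(nx_1)$ is a smooth solution of
$S_t+\dv(c(S,a_n)u)=0$. Thus the solute equation alone can create oscillations,
even if $a_n$ converges uniformly and has bounded gradients.
\end{oss}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
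We use the doubling of variables of \cite{K}, applied to Young measures as in
\cite{Di}. The contribution of $\nabla u$ is a commutator of the type introduced
in \cite{DL}. The new point is the treatment of the two corners of $c$.

We first put \eqref{ent} in Kruzhkov's form. For $\kappa\in\R$ set
$$\Phi(\sigma,\kappa,a):=|c(\sigma,a)-c(\kappa,a)|,\qquad
m(\kappa,a):=\mathbf 1_{\{\kappa<a\}}-\mathbf 1_{\{\Gamma(\kappa)<a\}}.$$
Take $\zeta(\sigma)=((\sigma-\kappa)^2+1/n)^{1/2}$ and let $n\to\infty$. Then
$\zeta'\to\sgn(\cdot-\kappa)$ everywhere. Since $c(\cdot,a)$ is nondecreasing and
$c(a,a)=a$, we also have
$$q_\zeta(\sigma,a)\to\Phi(\sigma,\kappa,a)-|a-c(\kappa,a)|,\qquad
|a-c(\kappa,a)|=(\kappa-a)^++(a-\Gamma(\kappa))^+.$$
Furthermore, a.e. in $Q$ and for all $\sigma$,
$$\sgn(M(\sigma,a)-\kappa)\nabla a
=\nabla|a-c(\kappa,a)|+\sgn(\sigma-\kappa)m(\kappa,a)\nabla a.$$
This is checked separately for $a<\kappa$, for $\kappa<a<\Gamma(\kappa)$ and for
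$a>\Gamma(\kappa)$, while $\nabla a=0$ a.e. on the two remaining level sets. Since
$u(t)\in\Vd$, the terms containing $|a-c(\kappa,a)|$ cancel. So, for every
$\kappa$ and every $\varphi$ as in Definition \ref{defent},
\begin{equation}
\begin{split}
&\int_Q\Big\langle\nu,\ |\sigma-\kappa|\varphi_t
+\Phi(\sigma,\kappa,a)\,u\cdot\nabla\varphi
-\sgn(\sigma-\kappa)m(\kappa,a)(u\cdot\nabla a)\varphi\Big\rangle\\
&\qquad+\int_\Omega|S_0-\kappa|\varphi(0)\geq0.
\end{split}\label{kr}
\end{equation}

Test functions of product form in \eqref{kr} give
$$\operatorname*{ess\,lim\,sup}_{t\to0}\int_\Omega
\langle\nu_{t,x},|\sigma-\kappa|\rangle\varphi_0\,dx
\leq\int_\Omega|S_0-\kappa|\varphi_0$$
for $0\leq\varphi_0\in C^1(\overline\Omega)$. By density this holds for
$0\leq\varphi_0\in L^1(\Omega)$. Approximating $S_0$ uniformly by simple
functions, we deduce
\begin{equation}
\operatorname*{ess\,lim}_{t\to0}\int_\Omega
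\langle\nu_{t,x},|\sigma-S_0(x)|\rangle\,dx=0.\label{trace}
\end{equation}
The same holds for $\tilde\nu$ and $\tilde S_0$. Therefore \eqref{contr} will
follow once we prove that
\begin{equation}
\int_Q\psi'(t)\,\langle\nu\otimes\tilde\nu,|\sigma-\tilde\sigma|\rangle\geq0
\qquad\text{for all }0\leq\psi\in C_c^\infty(0,T).\label{goal}
\end{equation}

We extend $u$ and $a$ to functions in $L^2(\R;H^1(\R^d))$. For $\delta\in(0,1)$
we choose $\tau=\tau(\delta)\in(0,\delta)$ so small that time translations of size
at most $\tau$ change $u$ and $a$ by at most $\delta^2$ in $L^2(\R^{1+d})$. Let
$B_1$ be the unit ball of $\R^d$. For
$(X,\lambda,z)\in\mathcal O:=Q\times(-1,1)\times B_1$, with $X=(t,x)$, we set
$$Y:=(t-\tau\lambda,x-\delta z).$$
In what follows $u$, $a$, $\nabla a$ and $\nu$ are evaluated at $X$, while
$\tilde u:=u(Y)$, $\tilde a:=a(Y)$, $\nabla\tilde a:=(\nabla a)(Y)$, and
$\tilde\nu$ is evaluated at $Y$. We write $D:=a-\tilde a$. By the choice of $\tau$,
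as $\delta\to0$ we have
\begin{equation}
\begin{gathered}
\frac{u-\tilde u}{\delta}\to(z\cdot\nabla)u,\quad
\frac D\delta\to z\cdot\nabla a\quad\text{in }L^2(\mathcal O),\\
\tilde u\cdot\nabla\tilde a\to u\cdot\nabla a,\quad\mathbf 1_Q(Y)\to1\quad
\text{in }L^1(\mathcal O).
\end{gathered}\label{dq}
\end{equation}

Let $\varrho\in C_c^\infty(-1,1)$ and $\rho\in C_c^\infty(B_1)$ be nonnegative,
with unit integrals. Consider the function
$$\psi(t)\,\frac1\tau\varrho\Big(\frac{t-\tilde t}{\tau}\Big)\,
\frac1{\delta^d}\rho\Big(\frac{x-\tilde x}{\delta}\Big),\qquad
X=(t,x)\in Q,\quad Y=(\tilde t,\tilde x)\in Q.$$
For small $\delta$ it vanishes when $t$ or $\tilde t$ is close to $0$ or to $T$.
It is admissible in each of the two variables, since the test functions in
\eqref{kr} need not vanish on $\partial\Omega$. We use it in \eqref{kr} with
$\kappa=\tilde\sigma$ and integrate with respect to
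$d\tilde\nu_Y(\tilde\sigma)\,dY$. We do the same with the two solutions exchanged,
and add the results. Writing $\langle\cdot\rangle$ for the integral with respect
to $\nu_X\otimes\tilde\nu_Y$, we get
\begin{equation}
\int_{\mathcal O}\mathbf 1_Q(Y)\varrho(\lambda)
\Big(\psi'(t)\rho(z)\langle|\sigma-\tilde\sigma|\rangle
+\psi(t)(A_\delta+B_\delta)\Big)\geq0,\label{doubled}
\end{equation}
where
\begin{align*}
A_\delta:={}&\langle\Phi(\sigma,\tilde\sigma,\tilde a)\rangle\,
\frac{u-\tilde u}{\delta}\cdot\nabla\rho(z),\\
B_\delta:={}&\frac1\delta\big\langle\Phi(\sigma,\tilde\sigma,a)
-\Phi(\sigma,\tilde\sigma,\tilde a)\big\rangle\,u\cdot\nabla\rho(z)\\
&-\Big\langle\sgn(\sigma-\tilde\sigma)\big(m(\tilde\sigma,a)\,u\cdot\nabla a
-m(\sigma,\tilde a)\,\tilde u\cdot\nabla\tilde a\big)\Big\rangle\rho(z).
\end{align*}
By \eqref{transl}, the first term in \eqref{doubled} converges to the left hand
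side of \eqref{goal}. By \eqref{transl}, \eqref{dq} and the Lipschitz continuity
of $\Phi$,
$$A_\delta\to\langle\nu_X\otimes\tilde\nu_X,\Phi(\sigma,\tilde\sigma,a)\rangle\,
\big((z\cdot\nabla)u\big)\cdot\nabla\rho(z)\qquad\text{in }L^1(\mathcal O).$$
This limit gives no contribution, because
$\int((z\cdot\nabla)u)\cdot\nabla\rho\,dz=-\dv u=0$.

It remains to treat $B_\delta$. By \eqref{dq} we can replace
$\tilde u\cdot\nabla\tilde a$ by $u\cdot\nabla a$. Let
$\ell(\sigma,\tilde\sigma,a)$ be the length of the set of all $r<a$ which lie
between $\sigma$ and $\tilde\sigma$. From \eqref{flux} and the monotonicity of
$c(\cdot,a)$ we have
$$\Phi(\sigma,\tilde\sigma,a)=|\sigma-\tilde\sigma|-\ell(\sigma,\tilde\sigma,a)
+\ell(\Gamma(\sigma),\Gamma(\tilde\sigma),a).$$
Moreover, $\sgn(\sigma-\tilde\sigma)=\sgn(\Gamma(\sigma)-\Gamma(\tilde\sigma))$.
Denoting image measures by $\Gamma_\#$, we thus have
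$$B_\delta=B_\delta^0[\Gamma_\#\nu,\Gamma_\#\tilde\nu]-B_\delta^0[\nu,\tilde\nu]
+o(1)\qquad\text{in }L^1(\mathcal O),$$
where
\begin{gather*}
B_\delta^0[\nu,\tilde\nu]:=\frac{\langle W\rangle}{\delta}\,u\cdot\nabla\rho(z)
+\langle P\rangle\,(u\cdot\nabla a)\rho(z),\\
W:=\ell(\sigma,\tilde\sigma,a)-\ell(\sigma,\tilde\sigma,\tilde a),\qquad
P:=\sgn(\sigma-\tilde\sigma)\big(\mathbf 1_{\{\tilde\sigma<a\}}
-\mathbf 1_{\{\sigma<\tilde a\}}\big).
\end{gather*}
We claim that, for any two Young measures, $B_\delta^0$ converges in
$L^1(\mathcal O)$ to a function whose integral in $z$ is zero. This will prove
\eqref{goal}.

Clearly $|W|\leq|D|$ and $|P|\leq1$. Suppose that $D\neq0$, and that each of the
numbers $|\sigma-a|$ and $|\tilde\sigma-\tilde a|$ is either zero or larger than
$|D|$. Put $i:=\sgn(\sigma-a)$ and $j:=\sgn(\tilde\sigma-\tilde a)$. If $i\neq0$,
then $\sigma$ lies on the same side of both $a$ and $\tilde a$, and likewise for
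$\tilde\sigma$ if $j\neq0$. A direct inspection then gives
\begin{equation}
W=g_{ij}(D),\qquad P=g_{ij}'(D),\label{table}
\end{equation}
where $g_{ij}(D)$ is listed in the table
$$\begin{array}{c|ccc}
&j=1&j=0&j=-1\\ \hline
i=1&0&D^+&D\\
i=0&-D^-&D&D^+\\
i=-1&D&-D^-&0
\end{array}$$
For instance, if $i=0$ and $j=1$, then $\sigma=a$ and
$\tilde\sigma>\max(a,\tilde a)$. Hence $W=-(\tilde a-a)^+=-D^-$ and
$P=\mathbf 1_{\{a<\tilde a\}}=\mathbf 1_{\{D<0\}}$. If $i=j=0$, then $W=D$ and
$P=(\sgn D)^2=1$. Each $g_{ij}$ is Lipschitz continuous and positively homogeneous
of degree one. We set $g_{ij}'(0):=0$.

When $D\neq0$, the pairs $(\sigma,\tilde\sigma)$ not covered by \eqref{table} have
probability at most
$$e_\delta:=\nu_X\big(0<|\sigma-a|\leq|D|\big)
+\tilde\nu_Y\big(0<|\tilde\sigma-\tilde a|\leq|D|\big).$$
For $r>0$ let $k_r(X):=\nu_X(0<|\sigma-a(X)|\leq r)$, and define $\tilde k_r$ from
$\tilde\nu$ in the same way. These functions tend to zero pointwise, hence in
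$L^1(Q)$, as $r\to0$. Since
$e_\delta\leq2\cdot\mathbf 1_{\{|D|>r\}}+k_r(X)+\tilde k_r(Y)$, letting first
$\delta\to0$ and then $r\to0$ we see that $e_\delta\to0$ in measure on
$\mathcal O$.

Define $p_i(X):=\nu_X(\sgn(\sigma-a(X))=i)$, and define $\tilde p_j$ from
$\tilde\nu$ in the same way. By \eqref{table},
$$B_\delta^0=\sum_{i,j}p_i(X)\tilde p_j(Y)
\Big(g_{ij}\Big(\frac D\delta\Big)u\cdot\nabla\rho
+g_{ij}'\Big(\frac D\delta\Big)(u\cdot\nabla a)\rho\Big)+E_\delta,$$
with
$$|E_\delta|\leq N\Big(\frac{|D|}{\delta}|u|+|u\cdot\nabla a|\Big)e_\delta
+N|u\cdot\nabla a|\mathbf 1_{\{D=0\}}.$$
By \eqref{dq}, the factor in front of $e_\delta$ is equi-integrable. Furthermore,
$z\cdot\nabla a\neq0$ at almost every point of $\mathcal O$ where $\nabla a\neq0$.
On this set $\sgn D$ therefore converges in measure to
$\sgn(z\cdot\nabla a)\neq0$. It follows that $E_\delta\to0$ in $L^1(\mathcal O)$,
and that we can pass to the limit in the terms containing $g_{ij}'$. Since
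$\tilde p_j(Y)\to\tilde p_j(X)$ in measure, we conclude that
$$B_\delta^0\to\sum_{i,j}p_i(X)\tilde p_j(X)\,
\dv_z\Big(g_{ij}\big(z\cdot\nabla a(X)\big)\rho(z)\,u(X)\Big)
\qquad\text{in }L^1(\mathcal O).$$
Each field in parentheses is Lipschitz continuous and compactly supported in $z$,
so its divergence has zero integral. This proves the claim, and with it
\eqref{goal} and \eqref{contr}. Taking $\tilde\nu=\nu$ in \eqref{contr} shows that
almost every $\nu_{t,x}$ is a Dirac mass, and uniqueness follows from
\eqref{contr} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the solution constructed in Section 4. Let
$0\leq\varphi\in C_c^\infty(Q)$, and take $\psi=\varphi f(\theta_\eps)$ in
\eqref{ap1} and $\psi=-\varphi g(w_\eps)$ in \eqref{ap2}. By \eqref{eta},
$$f(\theta_\eps)\nabla h_l(\theta_\eps)-g(w_\eps)\nabla c_l(w_\eps)
=\nabla\big(F_l(\theta_\eps)+G_l(w_\eps)\big).$$
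Hence \eqref{chain}, \eqref{grad} and \eqref{pos} give
\begin{align*}
\int_Q\varphi f'(\theta_\eps)|\nabla\theta_\eps|^2
\leq{}&\int_Q\eta_\eps\varphi_t
+\int_Q\Big(\big(F_l(\theta_\eps)+G_l(w_\eps)\big)u_\eps
-f(\theta_\eps)\nabla\theta_\eps\Big)\cdot\nabla\varphi\\
&-\eps\int_Q\big(f(\theta_\eps)\nabla H_\eps-g(w_\eps)\nabla S_\eps\big)
\cdot\nabla\varphi.
\end{align*}
The last term is $O(\sqrt\eps)$ by \eqref{e1}. The other terms on the right
converge by \eqref{c1}, \eqref{c2}, \eqref{c4} and \eqref{c5}. On the left,
$\sqrt{f'(\theta_\eps)}\nabla\theta_\eps$ converges weakly to
$\sqrt{f'(\theta)}\nabla\theta$ in $L^2(Q)$, and lower semicontinuity yields
\eqref{CD}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AWS} V. Alexiades, D.G. Wilson, A.D. Solomon, \textit{Macroscopic global
modeling of binary alloy solidification processes}, Quart. Appl. Math.
\textbf{43} (1985), 143-158.

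\bibitem{AL} H.W. Alt, S. Luckhaus, \textit{Quasilinear elliptic-parabolic
differential equations}, Math. Z. \textbf{183} (1983), 311-341.

\bibitem{Ba} J.M. Ball, \textit{A version of the fundamental theorem for Young
measures}, in: PDEs and Continuum Models of Phase Transitions, Lecture Notes in
Phys. \textbf{344}, Springer, Berlin, 1989, 207-215.

\bibitem{Be} C. Beckermann, \textit{Modelling of macrosegregation: applications
and future needs}, Int. Mater. Rev. \textbf{47} (2002), 243-261.

\bibitem{BI} W.D. Bennon, F.P. Incropera, \textit{A continuum model for momentum,
heat and species transport in binary solid-liquid phase change systems. I. Model
formulation}, Int. J. Heat Mass Transfer \textbf{30} (1987), 2161-2170.

\bibitem{BGR} Ph. Blanc, L. Gasser, J. Rappaz, \textit{Existence for a stationary
model of binary alloy solidification}, RAIRO Mod\'el. Math. Anal. Num\'er.
\textbf{29} (1995), 687-699.

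\bibitem{CDOR} B. Climent-Ezquerra, M. Dur\'an, E. Ortega-Torres, M. Rojas-Medar,
\textit{Weak reproductive solutions for a convection-diffusion model describing a
binary alloy solidification processes}, arXiv:2402.15221.

\bibitem{CD} G. Crasta, V. De Cicco, \textit{Uniqueness for scalar conservation
laws with divergence-measure flux}, arXiv:2612.44900.

\bibitem{CDDG} G. Crasta, V. De Cicco, G. De Philippis, F. Ghiraldin,
\textit{Structure of solutions of multidimensional conservation laws with
discontinuous flux and applications to uniqueness}, Arch. Ration. Mech. Anal.
\textbf{221} (2016), 961-985.

\bibitem{CO} A.B. Crowley, J.R. Ockendon, \textit{On the numerical solution of an
alloy solidification problem}, Int. J. Heat Mass Transfer \textbf{22} (1979),
941-947.

\bibitem{Di} R.J. DiPerna, \textit{Measure-valued solutions to conservation laws},
Arch. Ration. Mech. Anal. \textbf{88} (1985), 223-270.

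\bibitem{DL} R.J. DiPerna, P.-L. Lions, \textit{Ordinary differential equations,
transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511-547.

\bibitem{Do} J.D.P. Donnelly, \textit{A model for non-equilibrium thermodynamic
processes involving phase changes}, J. Inst. Math. Appl. \textbf{24} (1979),
425-438.

\bibitem{DO} M. Dur\'an, E. Ortega-Torres, \textit{Existence of weak solutions for
a non-homogeneous solidification mathematical model}, Electron. J. Differential
Equations \textbf{2006}, No. 30, 1-17.

\bibitem{DOR} M. Dur\'an, E. Ortega-Torres, J. Rappaz, \textit{Weak solution of a
stationary convection-diffusion model describing binary alloy solidification
processes}, Math. Comput. Modelling \textbf{42} (2005), 1269-1286.

\bibitem{FN} M.C. Flemings, G.E. Nereo, \textit{Macrosegregation: Part I}, Trans.
Metall. Soc. AIME \textbf{239} (1967), 1449-1461.

\bibitem{K} S.N. Kruzhkov, \textit{First order quasilinear equations in several
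independent variables}, Math. USSR Sb. \textbf{10} (1970), 217-243.

\bibitem{L} P.-L. Lions, \textit{Mathematical Topics in Fluid Mechanics. Vol. 2:
Compressible Models}, Oxford University Press, New York, 1998.

\bibitem{LV} S. Luckhaus, A. Visintin, \textit{Phase transition in multicomponent
systems}, Manuscripta Math. \textbf{43} (1983), 261-288.

\bibitem{P} E.Yu. Panov, \textit{Existence and strong pre-compactness properties
for entropy solutions of a first-order quasilinear equation with discontinuous
flux}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 643-673.

\bibitem{PB} G. Planas, J.L. Boldrini, \textit{Weak solutions of a phase-field
model with convection for solidification of an alloy}, Commun. Appl. Anal.
\textbf{8} (2004), 503-532.

\bibitem{Si} J. Simon, \textit{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat.
Pura Appl. (4) \textbf{146} (1987), 65-96.

\bibitem{T} R. Temam, \textit{Navier-Stokes Equations. Theory and Numerical
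Analysis}, AMS Chelsea Publishing, Providence, 2001.

\bibitem{VBP} V.R. Voller, A.D. Brent, C. Prakash, \textit{The modelling of heat,
mass and solute transport in solidification systems}, Int. J. Heat Mass Transfer
\textbf{32} (1989), 1719-1731.

\bibitem{VP} V.R. Voller, C. Prakash, \textit{A fixed grid numerical modelling
methodology for convection-diffusion mushy region phase-change problems}, Int. J.
Heat Mass Transfer \textbf{30} (1987), 1709-1719.

\bibitem{W} M.G. Worster, \textit{Convection in mushy layers}, Annu. Rev. Fluid
Mech. \textbf{29} (1997), 91-122.

\end{thebibliography}

\end{document}
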